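\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded eigenfunctions in spectral gaps]
{Bounded eigenfunctions in spectral gaps, covering manifolds and
groups of exponential growth}
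\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic Schr\"odinger operator on $\R^d$ has bounded
eigenfunctions only at energies in its $L^2$-spectrum. We determine the
normal coverings $X\to M$ of closed manifolds on which this half of
Bloch's theorem holds for all periodic Schr\"odinger operators: they are
exactly those whose covering group has subexponential growth. In
particular, amenability is not sufficient.

If the group has exponential growth and $\dim M\ge3$, then every
conformal class on $M$ contains a smooth metric whose Laplacian on $X$
has a bounded eigenfunction with eigenvalue inside a spectral gap. The
proof combines a stable lower bound for Green functions on groups with a
decoupling of the covering into a periodic network.
\end{abstract}

\maketitle

\section{Introduction}

Bloch's theorem describes the spectrum of a periodic Schr\"odinger
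operator on $\R^d$ as the set of energies admitting a bounded
eigenfunction, see \cite{Ku}. In particular, a spectral gap is a range
of energies at which there are no bounded waves. The question of how far
this picture extends to Riemannian coverings goes back to Kobayashi, Ono
and Sunada \cite{KOS}. It was taken up for graphs by Higuchi and Shirai
\cite{HS}.

Throughout, $M$ is a closed connected manifold of dimension $d\ge2$ and
$X\to M$ is a connected normal covering with covering group $\Gamma$.
This group is finitely generated. Metrics and potentials are smooth and
real, are given on $M$, and are lifted to $X$. The Laplacian $\Delta_g$
is non-negative, and $\spec$ always denotes the spectrum in $L^2(X)$. A
\emph{gap} is a bounded connected component of the complement of the
spectrum in $\R$. We say that $H=\Delta_g+V$ has the \emph{weak Bloch
property} if
\[
 Hu=\lambda u,\quad \lambda\in\R,\quad 0\ne u\in L^\infty(X)
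 \qquad\Longrightarrow\qquad \lambda\in\spec H .
\]

Two cases are classical. If $\Gamma$ has subexponential growth, then the
property holds by a Shnol type argument (cf.~Lemma~\ref{lem:subexp}). If
$\Gamma$ is not amenable, then it fails for the Laplacian, because the
constants are harmonic while $0\notin\spec\Delta_g$ by Brooks' theorem
\cite{Br}. Between the two lie the amenable groups of exponential
growth, among them all finitely generated solvable groups that are not
virtually nilpotent. To our knowledge the problem has remained open for
these groups. We settle it for all of them.

\subsection{Statement of the main results}

\begin{maintheorem}[cf.~Section~\ref{sec:proof}]\label{mt:1}
Suppose that $\Gamma$ has exponential growth, and let $g$ be any metric
on $M$.
\begin{enumerate}
\item There is a potential $V$ such that $0$ lies in a gap of
$\spec(\Delta_g+V)$ and the equation $(\Delta_g+V)u=0$ has a non-zero
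bounded solution on $X$.
\item If $d\ge3$, there is a metric $g'$ conformal to $g$ such that $1$
lies in a gap of $\spec\Delta_{g'}$ and the equation $\Delta_{g'}u=u$
has a non-zero bounded solution on $X$.
\end{enumerate}
\end{maintheorem}

The covering is prescribed, and nothing is assumed about $\Gamma$ apart
from its growth. It need not be residually finite, contain a free
subsemigroup, or have an infinite abelian quotient. Together with the
subexponential case we obtain a characterisation.

\begin{maintheorem}\label{mt:2}
For any metric $g$ on $M$ the following are equivalent.
\begin{enumerate}
\item The group $\Gamma$ has subexponential growth.
\item For every potential $V$ on $M$, the operator $\Delta_g+V$ on $X$
has the weak Bloch property.
\end{enumerate}
If $d\ge3$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] For every metric $g'$ on $M$ conformal to $g$, the Laplacian
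$\Delta_{g'}$ on $X$ has the weak Bloch property.
\end{enumerate}
\end{maintheorem}

\subsection{Motivation and related work}

Conditions under which a generalised eigenvalue belongs to the spectrum
have been studied since Shnol \cite{Sh}. We refer to \cite{BD,BP} for
recent criteria and further references. Sturm \cite{St} proved that the
$L^p$-spectrum of the Laplacian does not depend on $p$ under a lower
Ricci bound and uniformly subexponential volume growth. On the other
hand, amenability is enough for several related statements. For
instance, on an amenable covering the spectrum contains that of the base
(see \cite{Br,KOS} for the bottom of the spectrum and \cite{Pl} in
general), so a \emph{periodic} eigenfunction never has its eigenvalue in
a gap. Main Theorem~\ref{mt:1} shows that boundedness cannot replace
periodicity here.

There is a parallel theory for convolution operators. Jenkins \cite{Je}
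showed that $\ell^1(\Gamma)$ contains self-adjoint elements with
non-real spectrum if $\Gamma$ contains a free subsemigroup on two
generators. Samei and Wiersma \cite{SW} showed that there are finitely
supported such elements whenever $\Gamma$ is not amenable. Our problem
has two further difficulties. The eigenvalue must be real, and a
differential operator can only approximate a given convolution operator.
Since non-invertibility is not an open condition, a single discrete
example would not suffice.

Gaps on coverings have been opened by degenerating the metric so that
the cells decouple, see Post \cite{Po}, Lled\'o and Post \cite{LP}, and
Schoen and Tran \cite{ST}. We use a decoupling of this kind, but we keep
track of the residual coupling, as in Colin de Verdi\`ere's
approximation of graphs by manifolds \cite{CdV}. The use of
subharmonicity to bound exponential rates from below is a variant of
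Herman's method \cite{He}, and the weighted estimates are of the type
introduced by Combes and Thomas \cite{CT}.

\subsection{An outline of the argument}

It is enough to find a periodic operator that is invertible on $L^2(X)$
and whose Green function is not summable over $\Gamma$. We proceed in
three steps.

\begin{enumerate}
\item We write down a linear family $\Phi(z)$ of convolution operators
on $\Gamma$ of norm at most $1/2$, with $N^2$ parameters. For suitable
complex parameters, one step of $\Phi(z)$ has amplitude about
$N^{-7/4}$, while the number of reachable group elements grows by a
factor of almost $N^2$. Potential theory rules out excessive
cancellation and then leads back to real parameters. The argument
tolerates any small \emph{holomorphic} perturbation of the family.
\item We obtain $1-\Phi(z)$ as a Schur complement of an operator on a
graph embedded in $M$. The edge weights of the graph may be arbitrary
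positive numbers. All signs and parameters come from the diagonal.
\item We approximate this graph operator by a differential operator
whose conductivity is very large near the vertices and very small away
from the graph. The parameters become the depths of potential wells, so
the error is holomorphic in them.
\end{enumerate}

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} contains three reductions and the notation for
kernels. Step~(1) is carried out in Section~\ref{sec:group}, and
steps~(2) and~(3) in Section~\ref{sec:network}. The main theorems are
proved in Section~\ref{sec:proof}. We close with examples and some
remaining questions.

\section{Preliminaries: periodic operators and kernels}
\label{sec:prelim}

Fix a metric $g$ on $M$ and a finite symmetric generating set of
$\Gamma$. Write $e$ for the unit element, $|\gamma|$ for the word
length, and $\Gamma_n=\{\gamma:|\gamma|\le n\}$. By submultiplicativity
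the limit $h=\lim n^{-1}\log\#\Gamma_n$ exists, and
\begin{equation}\label{eq:growth}
 \#\Gamma_n\ge \exp(hn)\qquad\text{for all }n.
\end{equation}
Exponential growth means $h>0$, and subexponential growth means $h=0$.

\subsection{Periodic operators}
By a \emph{periodic operator} we mean
\[
 Lu=-\dv(\sigma\nabla u)+Wu ,
\]
where $\sigma>0$ and $W$ are smooth real functions on $M$. It is
self-adjoint in $L^2(X)$ with domain $H^2(X)$. Local elliptic estimates
for $L$ hold with constants that are uniform over $X$. The first lemma
is well known, and we include its short proof.

\begin{lemma}\label{lem:subexp}
If $h=0$ and $L$ is invertible, then every bounded solution of $Lu=0$
vanishes.
\end{lemma}

\begin{proof}
Let $(\psi_\gamma)$ be a smooth partition of unity formed by the
translates of one compactly supported function, and put
$f=\sum_\gamma|\gamma|\psi_\gamma$. The first and second derivatives of
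$f$ are bounded. Hence $L_c=\exp(-cf)L\exp(cf)$ tends to $L$ in the
operator norm from $H^2$ to $L^2$ as $c\to0$, and $L_c$ is invertible
for small $c>0$. A bounded solution $u$ has bounded derivatives. Since
$h=0$, the function $\exp(-cf)u$ belongs to $H^2(X)$. It lies in the
kernel of $L_c$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $L$ be invertible, and let $\chi\in C_c^\infty(X)$ be a real
function whose translates $\chi_\gamma$ have disjoint supports. If
\[
 \sum_{\gamma\in\Gamma}|\langle\chi,L^{-1}\chi_\gamma\rangle|=\infty ,
\]
then $Lu=0$ has a non-zero bounded solution.
\end{lemma}

\begin{proof}
Let $f_n=\sum_{\gamma\in\Gamma_n}\pm\chi_\gamma$, with the sign of
$\langle\chi,L^{-1}\chi_\gamma\rangle$ in front of $\chi_\gamma$, and
let $u_n=L^{-1}f_n$. The functions $f_n$ are uniformly bounded. Each
$u_n$ is bounded by the local elliptic estimates. Since
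$\langle\chi,u_n\rangle\to\infty$, we have $\|u_n\|_\infty\to\infty$.

Divide $u_n$ by $\|u_n\|_\infty$ and translate the result by an element
of $\Gamma$. We obtain functions $v_n$ with $|v_n|\le1$ and
$\|Lv_n\|_\infty\to0$, such that $|v_n|\ge1/2$ at some point of a fixed
compact set. A subsequence converges in $C^1_{\mathrm{loc}}$. Its limit
is a non-zero bounded weak solution, and hence a smooth one.
\end{proof}

Call a periodic operator \emph{exceptional} if it is invertible, has
some negative spectrum, and annihilates a non-zero bounded function. The
spectrum is unbounded above, so $0$ then lies in a gap.

\begin{lemma}\label{lem:normal}
If there is an exceptional periodic operator on $(X,g)$, then both
conclusions of Main Theorem~\ref{mt:1} hold.
\end{lemma}

\begin{proof}
For smooth $\psi>0$ we have
\begin{equation}\label{eq:liouville}
 -\dv(\psi^2\nabla u)=\psi\bigl(\Delta_g(\psi u)-u\Delta_g\psi\bigr).
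\end{equation}
With $\vartheta=\sigma^{1/2}$ and
$V=W/\sigma-\vartheta^{-1}\Delta_g\vartheta$ this gives
$L=\vartheta(\Delta_g+V)\vartheta$. So $H=\Delta_g+V$ is exceptional,
which is~(1).

Let $d\ge3$ and $p=(d+2)/(d-2)$. Let $\mu$ be the lowest eigenvalue of
$H$ on $M$, with eigenfunction $\phi>0$. Formula \eqref{eq:liouville}
with $\psi=\phi$ shows that $H\ge\mu$ on $X$, so $\mu<0$. Consider the
equation
\[
 H\psi+\psi^p=0\qquad\text{on }M .
\]
A small multiple of $\phi$ is a subsolution and a large constant is a
supersolution. The method of sub- and supersolutions, as in \cite{KW},
yields a smooth solution $\psi>0$. For $g'=\psi^{4/(d-2)}g$ we have
$\Delta_{g'}u=-\psi^{-p-1}\dv(\psi^2\nabla u)$, so
\eqref{eq:liouville} gives
\[
 (\Delta_{g'}-1)u=\psi^{-p}H(\psi u).
\]
Thus $\Delta_{g'}-1$ is invertible and annihilates a non-zero bounded
function. Its quadratic form at $u$ equals that of $H$ at $\psi u$, so
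it has negative spectrum. This is~(2).
\end{proof}

\subsection{Kernels}
Let $\cH_0$ be a Hilbert space. A bounded operator $F$ on
$\ell^2(\Gamma;\cH_0)$ commuting with left translations has matrix
entries $F(\gamma^{-1}\gamma')$, where the \emph{kernel} $F(\cdot)$
takes values in the bounded operators on $\cH_0$. Composition
corresponds to convolution of kernels. We write $\|F\|$ for the operator
norm. For $\kappa\ge0$, the operators with
\[
 \|F\|_\kappa=\sum_{\gamma}\exp(\kappa|\gamma|)\,\|F(\gamma)\|<\infty
\]
form a Banach algebra $\cA_\kappa$, and $\|F\|\le\|F\|_\kappa$. The
space $\cH_0$ will be clear from the context.

In the scalar case $\sum_\gamma|F(\gamma)|^2\le\|F\|^2$. We denote by
$U_\gamma$ the unitary operator whose kernel is the indicator function
of $\gamma$, so that $U_\gamma U_{\gamma'}=U_{\gamma\gamma'}$.

\section{Non-summable Green functions on groups}\label{sec:group}

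From now on $h>0$. Put
\[
 \delta=\tfrac1{50},\qquad \theta=\tfrac1{100}.
\]
Choose an integer $R$ so large that the set $T=\Gamma_R$ and its
cardinality $N$ satisfy
\begin{equation}\label{eq:R}
 \log N\ge70,\qquad 2Rh\ge(2-\delta)\log N .
\end{equation}
Let $S=\{st:s,t\in T\}=\Gamma_{2R}$, and let $l(\gamma)\le|\gamma|$ be
the word length with respect to $S$. By \eqref{eq:growth} and
\eqref{eq:R}, the set $\Omega_n=\{l\le n\}=\Gamma_{2Rn}$ satisfies
\begin{equation}\label{eq:Omega}
 N^{(2-\delta)n}\le\#\Omega_n\le N^{2n}.
\end{equation}

Let $\BB$ be the set of complex matrices $z=(z_{st})_{s,t\in T}$ of
operator norm $\|z\|\le1$, and define
\[
 \Phi(z)=\frac1{4N}\sum_{s,t\in T}z_{st}\bigl(U_{st}+U_{(st)^{-1}}\bigr).
\]
The operator $\sum z_{st}U_sU_t$ is the product of a row of $N$
unitaries, the matrix $z$, and a column of $N$ unitaries. Its norm is
therefore at most $N\|z\|$. The same applies to the other half of the
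sum, so
\[
 \|\Phi(z)\|\le\tfrac12\|z\| .
\]

\begin{theorem}\label{thm:group}
There are $\kappa>0$ and $0<\eps\le1/4$ with the following property. Let
$E$ be a holomorphic map from a neighbourhood of $\BB$ to the scalar
algebra $\cA_\kappa$. Suppose that $\|E(z)\|_\kappa\le\eps$ on $\BB$ and
that $E(z)$ has a real kernel for real $z$. Then there is a real
$z\in\BB$ for which
\[
 G_z=\bigl(1-\Phi(z)-E(z)\bigr)^{-1}
\]
satisfies $\sum_\gamma|G_z(\gamma)|=\infty$.
\end{theorem}

The inverse exists on $\ell^2(\Gamma)$ for all $z\in\BB$. It depends
holomorphically on $z$ and satisfies $\|G_z\|\le4$. We first construct a
holomorphic disc in $\BB$ and fix the constants.

\subsection{A holomorphic disc}
Let $k_{st}=K+2^{j(s,t)}$, where $j$ is an injection of $T\times T$ into
the positive integers and the integer $K$ is so large that
\[
 K\le k_{st}\le(1+\delta)K .
\]
Let $Z(\tau)$ be the matrix with entries $\tau^{k_{st}}$.

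\begin{lemma}\label{lem:disc}
There is an entire function $\varphi$, positive on $\R$, such that
$\varphi(0)>\theta/(2N^{3/4})$ and such that
$z(\tau)=\varphi(\tau)Z(\tau)$ satisfies
\[
 \|z(\tau)\|\le\theta,\qquad|\varphi(\tau)|\le1\qquad\text{for }|\tau|\le1 .
\]
\end{lemma}

\begin{proof}
On the unit circle,
\[
 \|Z\|^4\le\tr(ZZ^*)^2
 =\sum_{s,s',t,t'}\tau^{k_{st}-k_{s't}+k_{s't'}-k_{st'}} .
\]
The exponent vanishes only if $s=s'$ or $t=t'$. So the mean of $\|Z\|^4$
over the circle is at most $2N^3$. By Jensen's inequality, the mean of
$\log\|Z\|$ is at most $\frac14\log(2N^3)$.

On the circle, $\log\|Z\|$ is continuous, non-negative and invariant
under complex conjugation. Approximating it by a cosine polynomial, we
find a polynomial $\Lambda$ with real coefficients such that
\[
 \log\|Z\|\le\operatorname{Re}\Lambda\le\log\|Z\|+\tfrac1{10}
 \qquad\text{for }|\tau|=1 .
\]
Then $\Lambda(0)<\log(2N^{3/4})$. The function
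$\varphi=\theta\exp(-\Lambda)$ has the required properties by the
maximum principle.
\end{proof}

Define the \emph{cost} $c(\gamma)$ as the minimum of
$\sum_i k_{s_it_i}$ over all factorisations
$\gamma=\prod_i(s_it_i)^{\pm1}$, with $c(e)=0$. The cost is subadditive,
and
\begin{equation}\label{eq:cost}
 c(\gamma)\le(1+\delta)K\,l(\gamma)\le2K|\gamma| .
\end{equation}
It follows that a factorisation of minimal cost has at most
$(1+\delta)l(\gamma)$ factors.

Put $r_0=(2N)^{-1/K}$. Choose $0<\rho<r_0$ with
$\varphi(\rho)\ge\theta/(2N^{3/4})$, and put
\[
 r=\rho^{1/\delta},\qquad b=\tfrac12\Phi(z(\rho)),\qquad
 b_0=\frac{\theta}{16N^{7/4}} .
\]
The kernel of $b$ is non-negative, $\|b\|\le1/4$, and
\begin{equation}\label{eq:b}
 b\bigl((st)^{\pm1}\bigr)\ge b_0\rho^{k_{st}}\qquad(s,t\in T).
\end{equation}
In particular $\mu=\min_Sb$ lies in $(0,1)$. Finally, fix $\kappa$ and
$\eps$ such that
\begin{equation}\label{eq:kappa}
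 \exp(-\kappa)\le\min\{\mu/2,\,r^{2K}\},\qquad
 0<\eps\le\min\{\mu/2,\,1/4\}.
\end{equation}
In the rest of this section $E$ is as in Theorem~\ref{thm:group}.

\subsection{Two estimates for the Green function}

\begin{lemma}\label{lem:lower}
For all $\gamma\in\Gamma$,
\[
 G_{z(\rho)}(\gamma)\ge b_0^{(1+\delta)l(\gamma)}\rho^{c(\gamma)} .
\]
\end{lemma}

\begin{proof}
All inequalities between operators in this proof refer to their kernels
and are pointwise. Write $E=E(z(\rho))$, which is real. An element
$\gamma$ is a product of exactly $j=\max\{1,l(\gamma)\}$ elements of
$S$. Hence, by \eqref{eq:kappa},
\[
 |E(\gamma)|\le\eps\exp(-\kappa|\gamma|)\le(\mu/2)^j\le2^{-j}b^j(\gamma).
\]
Thus $|E|\le\sum_{j\ge1}2^{-j}b^j$. Let $Q=(1-b)^{-1}=\sum_{i\ge0}b^i$.
Since $Qb^j\le Qb$ for $j\ge1$, we get $|QE|\le Qb$. So the operator
$a=Q(b+E)$ has a non-negative kernel. Moreover
$\|a\|\le\frac43(\frac14+\frac14)<1$, and
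\[
 1-\Phi(z(\rho))-E=1-2b-E=(1-b)(1-a).
\]
Therefore $G_{z(\rho)}=\sum_{i\ge0}a^iQ\ge Q$. To estimate $Q(\gamma)$
from below, keep only the term given by one factorisation of minimal
cost and use \eqref{eq:b}.
\end{proof}

\begin{lemma}\label{lem:upper}
For $|\tau|=r$ and all $\gamma\in\Gamma$,
\[
 |G_{z(\tau)}(\gamma)|\le2\,(2N)^{(1+\delta)l(\gamma)}\,r^{c(\gamma)} .
\]
\end{lemma}

\begin{proof}
The weight $w(\gamma)=(r_0/r)^{c(\gamma)}\ge1$ is submultiplicative, so
$\sum_\gamma w(\gamma)|F(\gamma)|$ is an algebra norm. In this norm
$\Phi(z(\tau))$ is bounded by
\[
 \frac1{2N}\sum_{s,t}r^{k_{st}}(r_0/r)^{k_{st}}\le\frac N2\,r_0^K=\frac14 .
\]
By \eqref{eq:cost} and \eqref{eq:kappa} we have
$w(\gamma)\le\exp(\kappa|\gamma|)$, so $E(z(\tau))$ has norm at most
$1/4$ as well. The Neumann series gives
$w(\gamma)|G_{z(\tau)}(\gamma)|\le2$. It remains to note that
$r_0^{-c(\gamma)}\le(2N)^{(1+\delta)l(\gamma)}$ by \eqref{eq:cost}.
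\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}
Suppose that $G_z$ has a summable kernel for every real $z\in\BB$. Put
\[
 \Sigma_n(z)=\sum_{\gamma\in\Omega_n}|G_z(\gamma)|,\qquad
 u(z)=\limsup_{n\to\infty}\frac1n\log\Sigma_n(z).
\]
Then $u(z)\le0$ for real $z\in\BB$. By the Cauchy--Schwarz inequality
and \eqref{eq:Omega},
\begin{equation}\label{eq:CS}
 \Sigma_n(z)\le4N^n\qquad\text{for all }z\in\BB .
\end{equation}

\emph{From real to complex parameters.} We claim that
\begin{equation}\label{eq:complex}
 u(z)\le\delta\log N\qquad\text{whenever }\|z\|\le\theta .
\end{equation}
Write $z=x+iy$ with real matrices $x,y$. Both have norm at most
$\theta$, so $x+\zeta y\in\BB$ for $|\zeta|\le99$. The function
$\zeta\mapsto\log\Sigma_n(x+\zeta y)$ is subharmonic, being the
logarithm of a finite sum of moduli of holomorphic functions. Its value
at $\zeta=i$ is thus at most its mean with respect to the harmonic
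measure at $i$ of the upper half-disc of radius $99$. The circular arc
has harmonic measure $\frac4\pi\arctan\frac1{99}<\delta$.

Divide by $n$ and apply Fatou's lemma for upper limits, which is allowed
by \eqref{eq:CS}. Since $u\le0$ on the diameter and $u\le\log N$ on the
arc, we obtain \eqref{eq:complex}.

\emph{A lower bound on the disc.} Let $\omega$ be the harmonic measure
at $\rho$ of the annulus $r<|\tau|<1$. The inner circle has measure
$\log\rho/\log r=\delta$. For $\gamma\in\Omega_n$, consider the
subharmonic function
\[
 \tau\longmapsto\log|G_{z(\tau)}(\gamma)|-c(\gamma)\log|\tau| .
\]
Lemma~\ref{lem:lower} bounds it from below at $\rho$, and
Lemma~\ref{lem:upper} bounds it from above on the inner circle. Hence
\[
 (1+\delta)n\log b_0\le\int_{|\tau|=1}\log|G_{z(\tau)}(\gamma)|\,d\omega
 +\delta\bigl(\log2+(1+\delta)n\log(2N)\bigr).
\]
Average this over $\gamma\in\Omega_n$. By concavity of the logarithm,
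the averaged integrand is at most
$\log\Sigma_n(z(\tau))-\log\#\Omega_n$. Now divide by $n$ and use
\eqref{eq:Omega}, \eqref{eq:complex} and Fatou's lemma once more. The
unit circle has measure $1-\delta$, so
\[
 (1+\delta)\log b_0\le-2(1-\delta)^2\log N+\delta(1+\delta)\log(2N).
\]
With $b_0=N^{-7/4}/1600$ and $\delta=1/50$, this reads
\[
 0.1154\,\log N\le1.02\,\log1600+0.0204\,\log2<7.6 .
\]
This contradicts $\log N\ge70$. \qed

\section{Construction of periodic networks}\label{sec:network}

Let $\cG$ be a finite graph without loops, embedded in $M$, with vertex
set $\cV$. After choosing a lift of each vertex, we identify the
vertices of the lifted graph with $\cV\times\Gamma$. For an edge $i$ of
$\cG$, let $A_i$ be the adjacency operator on $\ell^2(\cV\times\Gamma)$
formed by the lifts of $i$. We consider operators of the form
\begin{equation}\label{eq:network}
 \diag(a_v)+\sum_i w_iA_i ,
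\end{equation}
and call $a_v$ the \emph{diagonal entries} and $w_i$ the \emph{weights}.

\subsection{A graph that realises the family $1-\Phi(z)$}
Call a function of $z$ \emph{admissible} if it is holomorphic near $\BB$
and real for real $z$. Let $A(z)$ be a family \eqref{eq:network} with
admissible coefficients, written in blocks with respect to a subset
$\cV'\subset\cV$ and its complement. We say that $A$ \emph{reduces} to
$A'$ on $\cV'$ if two conditions hold. First, $A_{22}(z)$ has an inverse
whose kernel has admissible entries and is supported in a finite set
independent of $z$. Second,
\[
 A'=A_{11}-A_{12}A_{22}^{-1}A_{21}.
\]
Reductions can be composed, by the block inversion formula and the
quotient formula for Schur complements.

\begin{lemma}\label{lem:graph}
There is an embedded graph $\cG$ with a vertex $o$ and the following
property. For any numbers $t_i>0$ there are admissible functions $a_v$,
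one of which is a negative constant, such that
$\diag(a_v(z))-\sum_it_iA_i$ reduces to $1-\Phi(z)$ on $\{o\}$.
\end{lemma}

\begin{proof}
We first allow arbitrary weights and crossings of edges, and then remove
both.

\emph{Step 1: paths.} Fix $o\in M$. For each $(s,t)\in T\times T$ choose
a loop at $o$ whose lift joins $(o,e)$ to $(o,st)$. If $d\ge3$, we take
the loops simple and disjoint away from $o$. If $d=2$, we take them in
general position, with finitely many transverse double points away from
$o$.

Place an even number $2n\ge2$ of new vertices on each loop. If $d=2$,
these include one vertex just before and one just after each passage
through a double point. Give $o$ the diagonal entry $1$ and the new
vertices the diagonal entry $0$. Give the first edge of the loop a
weight $w$, and all its other edges the weight $1$.

The block belonging to the new vertices of one lifted loop is the
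adjacency matrix of a path with $2n$ vertices. This matrix is
invertible. Its inverse has zero diagonal and has the entry $(-1)^{n-1}$
in position $(1,2n)$. So eliminating these vertices contributes
$(-1)^nw\,(U_{st}+U_{(st)^{-1}})$. With $w=(-1)^{n+1}z_{st}/(4N)$ the
operator reduces to $1-\Phi(z)$ on $\{o\}$.

\emph{Step 2: crossings.} This step is needed only for $d=2$. At a
double point, two edges $v_1v_3$ and $v_2v_4$ of weight $1$ cross inside
a small disc, with $v_1,\dots,v_4$ in cyclic order on its boundary.
Replace these two edges by a wheel. Its centre has diagonal entry $-1$,
its four spokes have weight $1$, and its four rim edges have weight
$-1$. Also lower the diagonal entries of $v_1,\dots,v_4$ by $1$.

Eliminating the centre adds the $4\times4$ matrix with all entries equal
to $1$. This restores the diagonal, cancels the rim, and leaves exactly
the two original edges. We have now obtained an embedded graph with
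admissible weights.

\emph{Step 3: prescribed weights.} Replace each edge $vv'$ by two
parallel paths $vxv'$ and $vyv'$ running close to it. The result is the
graph $\cG$. Suppose that the old edge has weight $w(z)$, and that the
new edges are required to have weights $-t_1,-t_2$ along the first path
and $-t_3,-t_4$ along the second. Choose $C>\max_\BB|w|$ and put
\[
 a_x=-\frac{t_1t_2}{C},\qquad a_y(z)=\frac{t_3t_4}{C-w(z)} .
\]
Eliminating $x$ and $y$ produces between $v$ and $v'$ the weight
$C-(C-w(z))=w(z)$. It also adds admissible functions to the diagonal
entries at $v$ and $v'$, which we subtract beforehand. The entry $a_x$
is a negative constant.
\end{proof}

\subsection{Approximation by differential operators}
Choose small disjoint closed balls $B_v$ about the vertices of $\cG$.
After an isotopy we may assume that each edge meets only the balls about
its two ends, and meets them radially. Let $\chi_v\ge0$ be smooth, with
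integral $1$ and support in the interior of $B_v$. Denote the lifts by
$B_{v,\gamma}$ and $\chi_{v,\gamma}$, and define
\[
 P\colon L^2(X)\to\ell^2(\cV\times\Gamma),\qquad
 (Pu)(v,\gamma)=\int_X\chi_{v,\gamma}\,u .
\]

\begin{proposition}\label{prop:approx}
For every $\kappa>0$ there is an operator
\[
 A=\diag(c_v)-\sum_it_iA_i,\qquad c_v\in\R,\quad t_i>0,
\]
with the following property. For all $C,\eta>0$ there are a periodic
operator $L_0$ and a holomorphic map $F$ from the polydisc
$\{m\in\C^\cV:\max|m_v|<C\}$ to $\cA_\kappa$, real for real $m$, such
that
\begin{enumerate}
\item $\|F(m)\|_\kappa\le\eta$ for all $m$;
\item if $m$ is real and $A(m)=A+\diag(m_v)+F(m)$ is invertible on
$\ell^2(\cV\times\Gamma)$, then $L_m=L_0+\sum_vm_v\chi_v$ is invertible
on $L^2(X)$ and
\[
 PL_m^{-1}P^*=A(m)^{-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the operators.} For an edge $i=vv'$, let $Y_i$ be a thin
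open tube along $i$ that reaches slightly into $B_v$ and $B_{v'}$. We
arrange that the closures $\overline{Y_i}$ are disjoint, that
$\overline{Y_i}$ meets no other ball, and that
$Y_i\setminus(B_v\cup B_{v'})$ is connected. Choose smooth functions
$s_i\ge0$ and $p\ge0$ on $M$ such that $s_i$ is positive exactly on
$Y_i$, and $p$ is positive exactly on the interiors of the balls. Put
$s=\sum s_i$ and $\chi=\sum\chi_v$.

Distinct lifted balls are uniformly separated, and the word metric is
bounded by an affine function of the distance in $X$. So the function
equal to $|\gamma|$ on each $B_{v,\gamma}$ is Lipschitz on the union of
the balls. Extend it to a function $f\ge0$ on $X$ with Lipschitz
constant $C_0$. Choose $\kappa_1$ with
$\sum_\gamma\exp((\kappa-\kappa_1)|\gamma|)<\infty$, and put
$k=C_0\kappa_1$. For $\alpha,\beta\ge0$ and real $u\in H^1(X)$ let
\[
 q_{\alpha,\beta}(u)=\int_X(\alpha+s)\bigl(|\nabla u|^2+k^2u^2\bigr)
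 +\beta\int_Xp\,|\nabla u|^2+\int_X\chi u^2 .
\]
For $\alpha>0$ this is the form of an invertible periodic operator
$L_0=L_0(\alpha,\beta)$, with $\sigma=\alpha+s+\beta p$ and
$W=k^2(\alpha+s)+\chi$.

Let $\cH=L^2(X,\chi\,d\mathrm{vol})$, which we identify with
$\ell^2(\Gamma;L^2(M,\chi\,d\mathrm{vol}))$, and let
$J\colon L^2(X)\to\cH$ be the restriction map. The functions that are
constant on each lifted ball form a subspace of $\cH$ isometric to
$\ell^2(\cV\times\Gamma)$. If $\Pi$ is the orthogonal projection onto
this subspace, then $P=\Pi J$. We study the operator
\[
 \Theta=JL_0^{-1}J^* .
\]

\emph{Step 2: uniform decay.} Let $\phi\in\cH$ be real and supported in
$\bigcup_vB_{v,e}$, and put $u=L_0^{-1}J^*\phi$. Let
$w=\exp(\kappa_1\min\{f,n\})$. Then $|\nabla w|\le kw$, and
$\nabla w=0$ almost everywhere on the balls. Testing the equation with
$w^2u$ gives
\[
 \int\chi\phi u=\int\sigma|\nabla(wu)|^2
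 +\int\bigl(Ww^2-\sigma|\nabla w|^2\bigr)u^2\ge\int\chi w^2u^2 .
\]
Hence $\|wJu\|_\cH\le\|\phi\|_\cH$. Letting $n\to\infty$ we obtain
\begin{equation}\label{eq:decay}
 \|\Theta(\gamma)\|\le\exp(-\kappa_1|\gamma|),
\end{equation}
uniformly in $\alpha$ and $\beta$.

We also have $\|Ju\|^2\le q_{\alpha,\beta}(u)$ for all $u\in H^1(X)$. On
a slightly smaller ball containing the support of $\chi_v$, the function
$p$ is bounded below. So the Poincar\'e inequality gives
$\|(1-\Pi)Ju\|^2\le C_1\beta^{-1}q_{\alpha,\beta}(u)$, with $C_1$
independent of $\alpha$ and $\beta$. These two bounds imply
\begin{equation}\label{eq:const}
 \|\Theta-\Pi\Theta\Pi\|\le2(C_1/\beta)^{1/2}.
\end{equation}

\emph{Step 3: the limit network.} For an edge $i=vv'$ and $a,a'\in\R$,
let $Q_i(a,a')$ be the infimum of $\int_M s_i(|\nabla u|^2+k^2u^2)$ over
all $u\in H^1(M)$ that equal $a$ on $B_v$ and $a'$ on $B_{v'}$. This is
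a non-negative quadratic form in $(a,a')$. Denote the coefficient of
$aa'$ by $-2t_i$.

We claim that $t_i>0$, that is, $Q_i(1,1)<Q_i(1,-1)$. Let $(u_n)$ be a
minimising sequence for $Q_i(1,-1)$. By the parallelogram law it is a
Cauchy sequence in the energy norm, so it converges in
$H^1_{\mathrm{loc}}(Y_i)$. The limit $u$ solves
\[
 -\dv(s_i\nabla u)+k^2s_iu=0
 \qquad\text{in }O=Y_i\setminus(B_v\cup B_{v'}).
\]
The functions $|u_n|$ have the same energy as $u_n$ and compete for
$Q_i(1,1)$. If the claim were false, they would form a minimising
sequence, and $|u|$ would solve the same equation. By the strong maximum
principle, $|u|$ would be either positive or identically zero on the
connected set $O$. So $u$ would not change sign on $O$, say $u\ge0$
there. Then $\min\{u,0\}$ would equal $-1$ on $Y_i\cap B_{v'}$ and $0$
on the rest of $Y_i$. This is impossible for a function in
$H^1_{\mathrm{loc}}(Y_i)$, which proves the claim.

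Define $A\ge1$ by letting $\langle Aa,a\rangle$ be the sum of $\|a\|^2$
and of the forms $Q_i$ over all lifted edges. Then $A$ has the form
stated in the proposition.

Let $\cD$ be the space of real functions in $H^1(X)$ that are constant
on each lifted ball. For $u\in\cD$ we have
$q_{0,0}(u)\ge\langle APu,Pu\rangle$. If $a$ is real and finitely
supported, then
\begin{equation}\label{eq:inf}
 \inf\{q_{0,0}(u):u\in\cD,\ Pu=a\}=\langle Aa,a\rangle ,
\end{equation}
because almost minimising functions on the disjoint tubes can be patched
together with cut-off functions.

For real $y\in\ell^2(\cV\times\Gamma)$,
\[
 \langle\Theta y,y\rangle
 =\sup_{u\in H^1(X)}\bigl(2\langle y,Pu\rangle-q_{\alpha,\beta}(u)\bigr).
\]
Fix $\alpha>0$ and let $\beta\to\infty$. The maximisers satisfy
$q_{\alpha,\beta}(u)\le\|y\|^2$. So they are bounded in $H^1(X)$, and
their weak limits lie in $\cD$. By weak lower semicontinuity, the
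supremum tends to
$\sup_{u\in\cD}(2\langle y,Pu\rangle-q_{\alpha,0}(u))$. As
$\alpha\downarrow0$, this quantity increases to
\[
 \sup_{u\in\cD}\bigl(2\langle y,Pu\rangle-q_{0,0}(u)\bigr)
 =\langle A^{-1}y,y\rangle ,
\]
where we used \eqref{eq:inf}.

By polarisation and a diagonal argument, there is a sequence of pairs
$(\alpha,\beta)$ with $\alpha\to0$ and $\beta\to\infty$ along which
every matrix entry of $\Pi\Theta\Pi$ converges to that of $A^{-1}$.
Together with \eqref{eq:const}, this shows that each $\Theta(\gamma)$
converges in norm. By \eqref{eq:decay} and dominated convergence,
\begin{equation}\label{eq:conv}
 \Theta\longrightarrow A^{-1}\oplus0\qquad\text{in }\cA_\kappa ,
\end{equation}
where the direct sum refers to $\Pi\cH\oplus(1-\Pi)\cH$. In particular
$A$ is invertible in $\cA_\kappa$.

\emph{Step 4: the wells.} We use the following form of the resolvent
identity. Let $L$ be invertible, let $I$ and $m$ be bounded, and put
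$D=IL^{-1}I^*$. If $1+Dm$ is invertible, then so is $L+I^*mI$, and
\begin{equation}\label{eq:woodbury}
 I(L+I^*mI)^{-1}I^*=(1+Dm)^{-1}D .
\end{equation}

Regard $m\in\C^\cV$ as a multiplication operator on $\cH$. It commutes
with $\Pi$. Put $m'=m(1-\Pi)$. By \eqref{eq:conv}, $\Theta m'\to0$ in
$\cA_\kappa$, uniformly on the polydisc. Far enough along the sequence,
\[
 D(m)=\Pi(1+\Theta m')^{-1}\Theta\Pi
\]
is therefore defined and holomorphic in $m$. Viewed on
$\ell^2(\cV\times\Gamma)$, it converges uniformly to $A^{-1}$ in
$\cA_\kappa$. Hence $F(m)=D(m)^{-1}-A$ is eventually defined,
holomorphic, real for real $m$, and of norm at most $\eta$. Fix such a
pair $(\alpha,\beta)$.

Let $m$ be real. By \eqref{eq:woodbury}, the operator $L'=L_0+J^*m'J$ is
invertible and $P(L')^{-1}P^*=D(m)$. Furthermore,
\[
 L_m=L'+P^*mP,\qquad 1+D(m)m=D(m)A(m).
\]
A second application of \eqref{eq:woodbury} proves~(2).
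\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{theorem}\label{thm:exceptional}
If $\Gamma$ has exponential growth, then there is an exceptional
periodic operator on $(X,g)$.
\end{theorem}

\begin{proof}
We make the choices in the following order. Take $\Phi$, $\kappa$ and
$\eps$ from Section~\ref{sec:group}, and the graph $\cG$ from
Lemma~\ref{lem:graph}. Proposition~\ref{prop:approx} provides the
numbers $c_v$ and $t_i>0$. For these $t_i$, Lemma~\ref{lem:graph}
provides the functions $a_v(z)$. Put $m_v(z)=a_v(z)-c_v$, and choose $C$
larger than all $|m_v(z)|$ on $\BB$.

For $\eta>0$, Proposition~\ref{prop:approx} now yields $L_0$ and $F$
with
\[
 A(m(z))=\diag(a_v(z))-\sum_it_iA_i+F(m(z)).
\]
Without the last term, this family reduces to $1-\Phi(z)$ on $\{o\}$.
The inverse of the eliminated block is bounded in $\cA_\kappa$,
uniformly on the compact set $\BB$. If $\eta$ is small enough, the
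corresponding block of $A(m(z))$ is therefore still invertible in
$\cA_\kappa$. Its Schur complement has the form
\[
 1-\Phi(z)-E(z),
\]
where $E$ is holomorphic near $\BB$, real for real $z$, and satisfies
$\|E(z)\|_\kappa\le\eps$ on $\BB$. We also take $\eta$ so small that the
negative diagonal entry from Lemma~\ref{lem:graph} stays negative for
real $z$.

Let $z\in\BB$ be the real parameter given by Theorem~\ref{thm:group},
and put $m=m(z)$. The eliminated block and its Schur complement are both
invertible on $\ell^2$. So $A(m)$ is invertible, and the block of
$A(m)^{-1}$ belonging to $o$ is $G_z$. By Proposition~\ref{prop:approx},
the periodic operator $L_m$ is invertible and
\[
 \sum_\gamma|\langle\chi_{o,e},L_m^{-1}\chi_{o,\gamma}\rangle|
 =\sum_\gamma|G_z(\gamma)|=\infty .
\]
By Lemma~\ref{lem:bounded}, $L_m$ annihilates a non-zero bounded
function.

Finally, $A(m)$ has a negative diagonal entry, so there is a real vector
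$a$ with $\langle A(m)a,a\rangle<0$. The function
$u=L_m^{-1}P^*A(m)a$ satisfies $Pu=a$, and hence
\[
 \langle L_mu,u\rangle=\langle A(m)a,a\rangle<0 .
\]
Thus $L_m$ has negative spectrum.
\end{proof}

Main Theorem~\ref{mt:1} follows from Theorem~\ref{thm:exceptional} and
Lemma~\ref{lem:normal}. In Main Theorem~\ref{mt:2}, condition~(1)
implies (2) and~(3) by Lemma~\ref{lem:subexp}, applied to
$\Delta_g+V-\lambda$ and to $\Delta_{g'}-\lambda$. If (1) fails, then
Main Theorem~\ref{mt:1} shows that (2) fails, and that (3) fails when
$d\ge3$.

\section{Examples}

\begin{example}[Sol manifolds]
Let $M$ be the mapping torus of the automorphism
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the
two-dimensional torus. Its universal covering is diffeomorphic to
$\R^3$, and $\pi_1(M)=\Z^2\rtimes\Z$ is polycyclic of exponential
growth. So there is a periodic metric on $\R^3$, conformal to the Sol
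metric, whose Laplacian has a bounded eigenfunction with eigenvalue in a
gap. The weak Bloch property thus fails already on the universal
covering of a closed aspherical three-manifold with solvable fundamental
group.
\end{example}

\begin{example}[Elementary amenable groups]
A finitely generated elementary amenable group is either virtually
nilpotent or of exponential growth \cite{Ch}. For such a covering group,
all periodic Schr\"odinger operators have the weak Bloch property if and
only if the group is virtually nilpotent. The property fails, for
instance, for suitable potentials on every covering with group
$(\Z/2\Z)\wr\Z$ or $BS(1,2)$.
\end{example}

\begin{example}[Torsion groups]
Let $G$ be the first Grigorchuk group, which has intermediate growth
\cite{Gr}. All periodic Schr\"odinger operators on $G$-coverings have
the weak Bloch property. The group $(\Z/2\Z)\wr G$ is an amenable
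torsion group of exponential growth. It contains no free subsemigroup,
and Main Theorem~\ref{mt:1} applies to it.
\end{example}

\section{Conclusions}

For periodic Schr\"odinger operators on normal coverings of closed
manifolds, the growth of the covering group alone decides whether
spectral gaps always exclude bounded waves. In dimension at least three
the same holds for Laplacians, within each conformal class.

Our argument leaves some questions open. On surfaces we obtain a
Schr\"odinger operator but not a Laplacian, since the conformal
reduction in Lemma~\ref{lem:normal} needs $d\ge3$. The eigenfunction is
produced by a compactness argument, and we do not know whether it can
always be chosen in $L^p(X)$ for some finite $p$. Finally,
\eqref{eq:Omega} compares the number of parameters with the growth of
$X$, and this comparison uses the normality of the covering.

\begin{thebibliography}{KOS}

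\bibitem[BD]{BD} S.~Beckus and B.~Devyver, \emph{Generalized
eigenfunctions and eigenvalues: a unifying framework for Shnol-type
theorems}, arXiv:1904.07176.

\bibitem[BP]{BP} S.~Beckus and Y.~Pinchover, \emph{Shnol-type theorem
for the Agmon ground state}, arXiv:1706.04869.

\bibitem[Br]{Br} R.~Brooks, \emph{The fundamental group and the spectrum
of the Laplacian}, Comment. Math. Helv. \textbf{56} (1981), 581--598.

\bibitem[Ch]{Ch} C.~Chou, \emph{Elementary amenable groups}, Illinois J.
Math. \textbf{24} (1980), 396--407.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de
laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{20} (1987), 599--615.

\bibitem[CT]{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour
of eigenfunctions for multiparticle Schr\"odinger operators}, Comm.
Math. Phys. \textbf{34} (1973), 251--270.

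\bibitem[Gr]{Gr} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely
generated groups and the theory of invariant means}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem[He]{He} M.~R.~Herman, \emph{Une m\'ethode pour minorer les
exposants de Lyapounov et quelques exemples montrant le caract\`ere
local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension
2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.

\bibitem[HS]{HS} Yu.~Higuchi and T.~Shirai, \emph{Weak Bloch property
for discrete magnetic Schr\"odinger operators}, Nagoya Math. J.
\textbf{161} (2001), 127--154.

\bibitem[Je]{Je} J.~W.~Jenkins, \emph{Symmetry and nonsymmetry in the
group algebras of discrete groups}, Pacific J. Math. \textbf{32} (1970),
131--145.

\bibitem[KW]{KW} J.~L.~Kazdan and F.~W.~Warner, \emph{Scalar curvature
and conformal deformation of Riemannian structure}, J. Differential
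Geom. \textbf{10} (1975), 113--134.

\bibitem[KOS]{KOS} T.~Kobayashi, K.~Ono and T.~Sunada, \emph{Periodic
Schr\"odinger operators on a manifold}, Forum Math. \textbf{1} (1989),
69--79.

\bibitem[Ku]{Ku} P.~Kuchment, \emph{An overview of periodic elliptic
operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem[LP]{LP} F.~Lled\'o and O.~Post, \emph{Existence of spectral
gaps, covering manifolds and residually finite groups}, Rev. Math. Phys.
\textbf{20} (2008), 199--231.

\bibitem[Pl]{Pl} P.~Polymerakis, \emph{On the spectrum of differential
operators under Riemannian coverings}, arXiv:1803.03223.

\bibitem[Po]{Po} O.~Post, \emph{Periodic manifolds with spectral gaps},
J. Differential Equations \textbf{187} (2003), 23--45.

\bibitem[SW]{SW} E.~Samei and M.~Wiersma, \emph{Quasi-Hermitian locally
compact groups are amenable}, Adv. Math. \textbf{359} (2020), 106897.

\bibitem[ST]{ST} R.~Schoen and H.~Tran, \emph{Complete manifolds with
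bounded curvature and spectral gaps}, J. Differential Equations
\textbf{261} (2016), 2584--2606.

\bibitem[Sh]{Sh} \`E.~\`E.~Shnol', \emph{On the behavior of the
eigenfunctions of Schr\"odinger's equation}, Mat. Sb. \textbf{42}
(1957), 273--286.

\bibitem[St]{St} K.-T.~Sturm, \emph{On the $L^p$-spectrum of uniformly
elliptic operators on Riemannian manifolds}, J. Funct. Anal.
\textbf{118} (1993), 442--453.

\end{thebibliography}

\end{document}
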